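\documentclass[oneside]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BG}{\mathbb{G}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CQ}{\mathcal{Q}}
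\newcommand{\CX}{\mathcal{X}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\at}{\mathrm{at}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\ctr}{\mathbin{\lrcorner}}

\begin{document}

\title[The equivariant categories of symplectic surfaces]{The equivariant categories of symplectic surfaces are K3 surfaces or deformations of abelian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a finite group act faithfully and symplectically on the derived category of a K3 or abelian surface $S$, fixing a distinguished stability condition. We prove that the equivariant category is the derived category of a twisted K3 surface or a deformation of that of a twisted abelian surface. In the second case the transcendental lattice of $S$ decides whether a deformation is needed. This removes the hypothesis on fixed loci from a theorem of Beckmann and Oberdieck. The proof extends the Kummer construction to $2$-Calabi--Yau categories. As an application we determine, up to \'etale covers, the deformation types occurring in the fixed locus of any finite symplectic group on a manifold of K3$^{[n]}$-type.
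\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Equivariant categories}
Let $S$ be a complex projective K3 or abelian surface. Beckmann and Oberdieck \cite{BO} studied actions $\rho$ of a finite group $G$ on $D^b(S)$ with three properties:
\begin{enumerate}
\item[(i)] The action is symplectic: each $\rho_g$ fixes the class of the holomorphic $2$-form.
\item[(ii)] Some $\sigma$ in Bridgeland's distinguished component $\Stab^\dagger(S)$ is $G$-invariant.
\item[(iii)] The action is faithful: $\rho_g \cong \id$ only for $g=1$.
\end{enumerate}
Their main theorem says that the equivariant category $D^b(S)_G$ is the derived category of a possibly twisted symplectic surface, \emph{provided} that the fixed locus of a suitable moduli space has a linearizable component of dimension two \cite[Thm.\ 1.1, 5.4]{BO}. Such a component is hard to find, and it need not exist. They asked whether $D^b(S)_G$ is always a twisted K3 or abelian surface, at least up to deformation \cite[Question 1.5]{BO}.

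We show that it is, and we determine when the deformation is necessary. Write $T(S)$ for the rational transcendental lattice, $U$ for the hyperbolic plane, and $\sigma_G$ for the induced stability condition.

\begin{thm}\label{thm:main}
For every action satisfying \textup{(i)--(iii)} the Hochschild cohomology group $\HH^1(D^b(S)_G)$ has dimension $0$ or $4$.
\begin{enumerate}
\item[(a)] If it vanishes, then $D^b(S)_G \cong D^b(S',\alpha)$ for a twisted K3 surface $(S',\alpha)$.
\item[(b)] Otherwise $D^b(S)_G$ is a deformation of the derived category of a twisted abelian surface. It is itself equivalent to $D^b(S',\alpha)$ for a twisted abelian surface $(S',\alpha)$ if and only if $T(S)$ embeds isometrically into $U^{3}_{\BQ}$.
\end{enumerate}
Whenever $(S',\alpha)$ exists, there is a Hodge isometry $T(S') \cong T(S)(|G|)$, and the surface and the equivalence can be chosen such that $\sigma_G \in \Stab^\dagger(S',\alpha)$.
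\end{thm}

In particular, $D^b(S)_G$ is a twisted symplectic surface whenever $S$ is an abelian surface, or a K3 surface of Picard rank different from $16$, $17$ and $18$. Exceptions do occur, see Section~\ref{subsec:exception}.

\subsection{Noncommutative symplectic surfaces}
The question in \cite{BO} asks for a class of categories which is closed under taking equivariant categories. We work with \emph{noncommutative symplectic surfaces} (Definition~\ref{defn:nc}). These are connected smooth proper $2$-Calabi--Yau categories with a stability condition that has a mass--Hom bound, subject to a non-degeneracy condition. The latter is automatic for admissible subcategories of smooth projective varieties. The next result classifies those with $\HH^1\neq 0$, and it specifies the meaning of ``deformation'' in Theorem~\ref{thm:main}.

\begin{thm}\label{thm:kummer}
Let $\CC$ be a noncommutative symplectic surface with $\HH^1(\CC) \neq 0$. Then there are a K3 surface $X$ of Picard rank at least $16$ and an action of $\BZ_2$ on $D^b(X)$ satisfying \textup{(i)--(iii)} such that
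\[ \CC \cong D^b(X)_{\BZ_2}. \]
The action extends to a Fourier--Mukai action on a smooth projective family $\CX \to B$ of K3 surfaces over a smooth connected variety, such that $D^b(\CX_t)_{\BZ_2}$ is the derived category of a twisted abelian surface for a dense set of $t \in B$.
\end{thm}

\begin{thm}\label{thm:closed}
Let $(\CD,\sigma)$ be a noncommutative symplectic surface, and let a finite group $G \neq 1$ act faithfully and symplectically on $\CD$, fixing $\sigma$. Then $(\CD_G,\sigma_G)$ is a noncommutative symplectic surface, and the conclusions of Theorem~\ref{thm:main} hold for it, with the lattice $T(\CD)$ of Section~\ref{subsec:mukai} in place of $T(S)$.
\end{thm}

\subsection{Fixed loci}
Moduli spaces in equivariant categories appear as covers of fixed loci, and \cite{BO} points out that they might give new hyperk\"ahler manifolds. For fixed loci in manifolds of K3$^{[n]}$-type this does not happen.

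\begin{thm}\label{thm:fixed}
Let a finite group $G$ act symplectically on a hyperk\"ahler manifold $W$ of K3$^{[n]}$-type. Every connected component of $W^G$ is a point, or is of K3$^{[m]}$-type, or has a finite \'etale cover deformation equivalent to $A$ or to $A \times \Hilb^m(A)$. Here $m \geq 1$ and $A$ is an abelian surface.
\end{thm}

\subsection{Related work}
For actions on $S$ itself, Theorem~\ref{thm:main} is the derived McKay correspondence \cite{BKR}. The dichotomy between K3 and abelian surfaces is expected in string theory, see \cite{PVo}. The categories $D^b(X)_{\BZ_2}$ in Theorem~\ref{thm:kummer} are due to Bayer, Perry, Pertusi and Zhao, who obtain noncommutative abelian surfaces by deforming a Kummer surface together with its dual $\BZ_2$-action. Their work is described in \cite[Ex.\ 5.10]{BMS} and \cite[Ex.\ 3.20]{Pert}. Theorem~\ref{thm:kummer} is a converse to this construction. For actions that deform to natural actions on Hilbert schemes, fixed loci were computed by Kamenova, Mongardi and Oblomkov \cite{KMO}.

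Several of our tools have known sources. K\"unneth components of universal families are used as by Mukai and Markman \cite{Mar}. Section~\ref{sec:HH} proves an analogue of the Libgober--Wood identity \cite{LW} by contracting Atiyah classes, as in Kapranov's form of Rozansky--Witten theory \cite{Kap}. The commutator line bundle of Section~\ref{sec:abelian} is modelled on Polishchuk's symplectic biextensions \cite{Po}. Lemma~\ref{lem:unique} adapts an idea of Huybrechts, Macr\`i and Stellari \cite{HMS}.

\subsection{Open questions}
We keep assumption (ii) throughout. For a deformation of a surface in the sense of \cite{BLMNPS}, Theorem~\ref{thm:closed} applies once the invariant stability condition has a mass--Hom bound. We do not prove that this bound always holds. We also do not classify the noncommutative symplectic surfaces with $\HH^1=0$ which are not twisted K3 surfaces. They admit no non-trivial action of the kind considered here, see Section~\ref{subsec:prime}.

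\subsection{Plan of the paper}
Part 1 involves no group actions. Section~\ref{sec:families} collects facts on families of objects, Section~\ref{sec:HH} computes Hochschild cohomology, and Section~\ref{sec:K3} constructs semistable objects when $\HH^1=0$. In Part 2, Section~\ref{sec:actions} shows that our class of categories is closed under taking equivariant categories. Section~\ref{sec:abelian} constructs an involution $-1$ when $\HH^1 \neq 0$ and proves Theorem~\ref{thm:kummer}. The other theorems are proved in Section~\ref{sec:proofs}, and Section~\ref{sec:examples} gives examples.

\subsection{Conventions}
The ground field is $\BC$. Categories are idempotent complete pretriangulated dg-categories, and functors are derived. We write $N(\CC)$ for the numerical Grothendieck group with the pairing $(v,w) = -\chi(v,w)$. Formulas involving graded objects are read with the Koszul sign rule. References to \cite{BO} follow its arXiv version.

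\part{Noncommutative symplectic surfaces}

\section{Families of objects}\label{sec:families}

\subsection{Traces}\label{subsec:traces}
Let $\CC$ be a category with the following property.
\begin{enumerate}
\item[(S1)] $\CC$ is smooth and proper with Serre functor $[2]$, and $\HH^{<0}(\CC)=0$, $\HH^0(\CC)=\BC$.
\end{enumerate}
Fix an isomorphism of the Serre functor with $[2]$ and put $R = \HH^*(\CC)$. Then $\HH_*(\CC)$ is a free $R$-module of rank one, with $\HH_i(\CC) \cong R^{2-i}$. The canonical pairing on $\HH_*(\CC)$ is perfect and $R$-invariant \cite{CW,Sh}. It makes $R$ a graded commutative Frobenius algebra in degrees $0,\dots,4$, with trace $\int \colon R^4 \xrightarrow{\cong} \BC$. Let $\eta \in R^4$ satisfy $\int \eta = 1$ and let $\sum \zeta_i \otimes \zeta^i$ be the Casimir element. Then
\[ \sum \zeta_i \zeta^i = e\, \eta, \qquad e = e(\CC) = \sum (-1)^k \dim R^k. \]

A \emph{family} is an object $\CE \in \CC \otimes \Perf(Y)$, where $Y$ is a connected smooth proper algebraic space or a $\mu_r$-gerbe over one. We identify $\bigoplus H^q(Y,\Omega^p)$ with $H^*(Y,\BC)$, scaled so that Atiyah classes compute rational Chern characters. The relative endomorphism complex $\CA_\CE = \sHom(\CE,\CE)$ is an algebra in $\Perf(Y)$ on which $R$ acts centrally. Serre duality gives a cyclic trace $\tr \colon \CA_\CE \to \CO_Y[-2]$ such that the pairing $\tr(ab)$ is perfect.

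For two families over $Y$ we have the \emph{Cardy formula}
\begin{equation}\label{eq:cardy}
\str\big( x \mapsto bxa \mid \sHom(\CE,\CF) \big) = \sum \tr(a \zeta_i) \tr(\zeta^i b),
\end{equation}
an equality of morphisms $\CA_\CE \otimes \CA_\CF \to \CO_Y$. Over a point see \cite{CW} and \cite[Thm.\ 1.3.1]{PV}. The proof over $Y$ is the same. The boundary-bulk map $\mathsf{b} \colon \CA_\CE \to \HH_*(\CC) \otimes \CO_Y$ to relative Hochschild homology is $R$-linear and satisfies $\tr = \int \mathsf{b}$. It is natural for $Y$-linear functors and tensor products, and for the category $\Perf(Y)$ it is the supertrace. Formula \eqref{eq:cardy} is its naturality for the functor $\sHom$.

Let $\at \in H^1(Y, \Omega_Y \otimes \CA_\CE)$ be the Atiyah class. We define
\[ \ch(\CE) = \mathsf{b}(\exp \at) \in \HH_*(\CC) \otimes H^*(Y,\BC), \qquad \Theta_\CE(\zeta) = \tr(\zeta \exp \at) = \int \zeta\, \ch(\CE). \]
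For $\zeta \in R^k$ the class $\Theta_\CE(\zeta)$ has only components of type $(p,q)$ with $q-p=k-2$. For families over $Y$ and $Y'$, formula \eqref{eq:cardy} gives
\begin{equation}\label{eq:ch}
\sum \Theta_\CE(\zeta_i)^\vee \otimes \Theta_\CF(\zeta^i) = \ch\, \sHom(\CE,\CF) \in H^*(Y \times Y',\BQ),
\end{equation}
where $\vee$ acts by $(-1)^p$ on $H^{p,q}$. The leading terms of $\Theta_\CE(1)$ and $\Theta_\CE(\eta)$ are
\[ \omega = \tfrac12 \tr(\at^2) \in H^{2,0}(Y), \qquad h = \tr(\eta) \in H^{0,2}(Y). \]
Up to a constant, $\omega$ is the pullback of the Serre pairing on $\Ext^1$ by the Kodaira--Spencer map. The part of $\ch(\CE)$ in $R \otimes H^*(\CO_Y)$ is
\[ \beta = v + \beta_1 + h, \qquad \beta_1 \in R^1 \otimes H^1(\CO_Y), \]
where $v \in R^2$ is the class of any member of the family. Thus $\tr(\zeta) = \int \zeta \beta$ for $\zeta \in R$.

\subsection{Stability conditions}
A stability condition $\sigma$ has a \emph{mass--Hom bound} \cite{HLR} if for each object $F$ there is a constant $c_F$ such that $\dim \Hom(F,E) \leq c_F\, m_\sigma(E)$ for all $E$. Here $m_\sigma$ is the mass.

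\begin{defn}\label{defn:nc}
A \emph{noncommutative symplectic surface} is a pair $(\CC,\sigma)$ satisfying (S1) and the following.
\begin{enumerate}
\item[(S2)] $\sigma$ is a numerical stability condition on $\CC$ with a mass--Hom bound.
\item[(S3)] There are uncountably many $\sigma$-stable objects, and there is a family $\CF_0$ such that $\ch(\CF_0)$ has a non-zero component in $\HH_2(\CC)$, that is, $\Theta_{\CF_0}(\eta) \neq 0$.
\end{enumerate}
\end{defn}

The mass--Hom bound gives $|\chi(F,E)| \leq c'_F |Z(E)|$ for semistable $E$. Hence $\sigma$ has the support property with respect to the full lattice $N(\CC)$. The bound holds on the whole connected component of $\sigma$, since masses are comparable there. It implies that the semistable objects of a given class and phase form an open substack of finite type of the stack of objects, with a proper good moduli space \cite[Thm.\ 2]{HLR}. We call a stability condition $\tau$ in this component \emph{generic} if its central charge maps linearly independent pairs of classes to $\BR$-linearly independent numbers. Generic stability conditions are dense.

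\begin{example}\label{ex:geometric}
Let $\CC \subset D^b(W)$ be an admissible subcategory of a smooth projective variety. Then (S1) and (S2) imply (S3). For $\CF_0$ take the projection of the diagonal, whose K\"unneth components span $\HH_*(\CC)$.

Suppose there were only countably many stable objects, so that $K_0(\CC)$ is countable. Then the very general members of a family over a projective $Y$ have the same class. By \cite{BS} the class of the family in $K_0(W \times Y)_\BQ$ is an exterior product plus a pushforward from the resolution of a divisor in $Y$. Projecting the latter to $\CC$ and using induction on $\dim Y$, we find that the class is a sum of exterior products. For $\CF_0$ this contradicts $\HH_2(\CC) \neq 0$.

Tilt stability conditions on surfaces have a mass--Hom bound \cite[Sec.\ 1.2, 1.3]{LLL}. So $(D^b(S),\sigma)$ is a noncommutative symplectic surface for every $\sigma \in \Stab^\dagger(S)$. For mass--Hom bounds on twisted varieties see \cite{Li}.
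\end{example}

We will use the following result of Bridgeland \cite[Prop.\ 10.3, Sec.\ 15]{Br}, whose twisted version is in \cite[Sec.\ 3]{HMS}.
\begin{enumerate}
\item[(B)] Consider a stability condition on a twisted K3 or abelian surface for which all skyscraper sheaves are stable of the same phase. Suppose that $\ker Z \subset N_\BR$ is negative definite and, in the K3 case, contains no $(-2)$-class. Then the stability condition lies in $\Stab^\dagger$, and it is determined by $Z$ and that phase.
\end{enumerate}

\subsection{Moduli spaces}\label{subsec:moduli}
For the rest of Part 1, $(\CC,\sigma)$ is a noncommutative symplectic surface. An object is \emph{simple} if it has only scalar endomorphisms and no negative self-extensions.

The moduli space of simple objects of class $v$ is smooth of even dimension $v^2+2$. Indeed, near any point the endomorphism complex has a minimal model $\CO \to \CO^{d} \to \CO$. The first differential vanishes because the identity is a cocycle, and the second vanishes by duality. So the cotangent sheaf is locally free, which in characteristic zero implies smoothness. The form $\omega$ is non-degenerate on this space.

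\begin{lemma}\label{lem:families}
\textup{(a)} There is a $\lambda \in \BR^*$ such that $\overline{\Theta_\CE(1)} = \lambda\, \Theta_\CE(\eta)$ for every family $\CE$. In particular $\bar\omega = \lambda h$.

\textup{(b)} Let $E$ be stable for a stability condition in the component of $\sigma$, with $v(E)^2 = 2n-2$. Then there is a family of semistable objects of the class and phase of $E$ over a smooth projective variety, whose general member is stable, such that $h^n \neq 0$.
\end{lemma}
\begin{proof}
Consider the closure of the component of the stable locus through $E$. Its good moduli space is proper of dimension $2n$. By \cite[Thm.\ 1.1]{BES} some proper, surjective and generically finite cover $Y$ of it lifts to the stack. We may take $Y$ smooth, connected and projective. Then $\omega^n \neq 0$ on $Y$, so (b) follows from (a).

The class \eqref{eq:ch} is real. For every family $\CE$ this gives
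\[ \overline{\Theta_{\CF_0}(\eta)^\vee} \otimes \overline{\Theta_\CE(1)} = \Theta_{\CF_0}(1)^\vee \otimes \Theta_\CE(\eta). \]
There are only countably many rigid stable objects. So (S3) and the first paragraph provide an $\CE$ for which the left side is non-zero. Hence $\Theta_{\CF_0}(1) = \lambda \overline{\Theta_{\CF_0}(\eta)}$ for some $\lambda \in \BC^*$, and the identity in (a) follows for all $\CE$. Taking $\CE = \CF_0$ shows that $\lambda$ is real.
\end{proof}

\begin{lemma}\label{lem:ray}
Let $\tau$ be generic. Suppose that a ray $\BQ_{>0}v$ with $v^2 \geq 0$ contains the class of a $\tau$-semistable object, and let $u$ be the shortest such class. Then each component $M$ of $M_\tau(u)$ is smooth and proper and consists of stable objects. If $u^2=0$, then $M$ is a K3 or abelian surface and the universal family induces an equivalence $D^b(M,\alpha) \cong \CC$.
\end{lemma}
\begin{proof}
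The classes of all stable factors lie on the same ray, which proves the first claim. Let $u^2=0$. As in \cite[Sec.\ 5.3]{BO}, distinct members of $M$ are orthogonal and $\Ext^*(E,E) = \bigwedge^* T_E M$. So the functor is fully faithful on the spanning class of skyscraper sheaves. Since $\CC$ is indecomposable and Calabi--Yau, it is an equivalence \cite[Thm.\ 2.3]{BKR}.
\end{proof}

A non-rigid $\sigma$-stable object remains stable for a generic $\tau$ near $\sigma$, so the lemma applies to at least one ray. If $u^2=0$ there, then $\CC$ is a twisted surface and has smooth projective moduli spaces of stable twisted sheaves of dimension at least $4$ \cite{Y2}. In either case we obtain:
\begin{enumerate}
\item[(M)] There is a connected proper open subspace $M$ of the moduli space of simple objects, of dimension $2n \geq 4$, such that $\Ext^{\leq 0}(E,E')=0$ for distinct $E,E' \in M$.
\end{enumerate}

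\begin{lemma}\label{lem:nat}
Let $\rho$ be an auto-equivalence of finite order which fixes $\sigma$ or preserves $M$. Then $\Ext^{<0}(\id,\rho)=0$, and every non-zero morphism $\id \to \rho$ is invertible.
\end{lemma}
\begin{proof}
Let $\CE$ be a family of $\sigma$-semistable objects as in Lemma~\ref{lem:families}(b) with $n>0$, or the universal family on $M$, respectively. The category of endofunctors of $\CC$ is $4$-Calabi--Yau. So for $0 \neq \xi \in \Ext^k(\id,\rho)$ there is a $\xi'$ with $\xi'\xi = \eta$. Since $\tr(\eta) = h \neq 0$, the image of $\xi$ in $\Ext^k(\CE,\rho\CE)$ is non-zero. The complex $\sHom(\CE,\rho\CE)$ has Tor-amplitude in $[0,2]$, hence $k \geq 0$.

If $k=0$, then $\xi$ is non-zero on the general member of $\CE$, and hence invertible on it. If $\rho^m \cong \id$, then $\xi^m \in \HH^0(\CC) = \BC$ is therefore non-zero, and $\xi$ is invertible.
\end{proof}

\section{Hochschild cohomology}\label{sec:HH}

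Put $V = R^1$. The main result of this section is the following.

\begin{prop}\label{prop:HH}
Either $V=0$ and $\dim R^2 = 22$, or $\dim V = 4$ and $R = \bigwedge^* V$.
\end{prop}

We say that $\CC$ is of \emph{K3 type} or of \emph{abelian type} accordingly. The proof evaluates the two sides of Lemma~\ref{lem:families}(a) in cohomological degree six.

\subsection{The endomorphism algebra of the universal family}
Let $M$ be as in (M), with universal family $\CE$ on a $\mu_r$-gerbe over $M$. We drop $\CE$ from the notation. Let $u \in R^2$ be the class of its members and put
\[ \nu = \int u^2 = \tr(u) = 2-2n \neq 0. \]
By \eqref{eq:ch} the class $\tr(u \cdot \at)$ is rational. We subtract $\nu^{-1}\tr(u \cdot \at)$ from $\at$, so that from now on $\tr(u \cdot \at)=0$. This multiplies $\Theta$ by the exponential of a rational class. It affects neither Lemma~\ref{lem:families}(a) nor the rationality of the left side of \eqref{eq:ch}.

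We have $\tr(u^2) = \nu h$. So the central element $z = (u - h/2)/\nu \in H^2(\CA)$ satisfies
\[ \tr(z) = 1, \qquad \tr(z^2)=0, \qquad \tr(z \cdot \at) = 0. \]
The morphism
\begin{equation}\label{eq:split}
(1,\at,z) \colon \CO \oplus T_M[-1] \oplus \CO[-2] \to \CA
\end{equation}
is an isomorphism, as one checks on fibers. The middle summand is orthogonal to the other two. Hence the Casimir element of $\CA$ is
\begin{equation}\label{eq:casimir}
\sum x_\alpha \otimes x^\alpha = \sum y_j \otimes y^j + 1 \otimes z + z \otimes 1,
\end{equation}
where $\sum y_j \otimes y^j$ is the Casimir element of $T_M[-1]$. Both sums are shorthand for coevaluation morphisms in $\Perf(M)$. By the Cardy formula, the morphism $\mathsf{c}(a) = \sum x_\alpha a x^\alpha$ equals $\sum \tr(a\zeta_i)\zeta^i$. In particular $\mathsf{c}(1) = \beta$, and
\begin{equation}\label{eq:eps}
\sum y_j a y^j = \mathsf{c}(a) - 2za, \qquad \epsilon := \sum y_j y^j = \beta - 2z, \qquad \tr(\epsilon) = -2n.
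\end{equation}

\begin{lemma}\label{lem:injective}
The map $\Theta \colon R \to H^*(M,\BC)$ is injective, and its image is stable under complex conjugation. The projection of $\Theta|_{R^{\mathrm{ev}}}$ to $H^0 \oplus H^2$ is also injective.
\end{lemma}
\begin{proof}
The algebra map $R \to H^*(\CA)$ is injective, because it does not kill the socle $\eta$. If $\Theta(\zeta)=0$, then $\zeta$ is orthogonal to $1$, $\at$ and $\epsilon$. As $\tr(\epsilon)\neq 0$, we may replace $z$ by $\epsilon$ in \eqref{eq:split}, so $\zeta=0$. The image of $\Theta$ is therefore the span of the right K\"unneth factors of the real class \eqref{eq:ch} on $M \times M$.

Since $\omega$ and $h$ are non-zero, it suffices to prove the last claim on $R^2$. If $\zeta \in R^2$ is orthogonal to $1$ and $\at$, then it acts on $\CE$ as a scalar $c \in H^2(\CO_M)$. For all $\zeta' \in R^2$ we get $h \int \zeta\zeta' = \tr(\zeta\zeta') = c \int u \zeta'$. So $\zeta \in \BC u$, and $\tr(\zeta)=0$ gives $\zeta = 0$.
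\end{proof}

Define $\zeta \mapsto \bar\zeta$ on $R$ by $\Theta(\bar\zeta) = \overline{\Theta(\zeta)}$. It exchanges $R^k$ and $R^{4-k}$, and $\bar 1 = \lambda \eta$.

\subsection{The odd part}
For $\gamma \in H^*(M,\BC)$ put
\[ \langle \gamma \rangle = \int_M \gamma \exp(\omega + \bar\omega) \Big/ \int_M \exp(\omega+\bar\omega). \]
This commutes with conjugation. We have $\langle h \rangle = n/\lambda$ and $\langle h^2 \rangle = n(n-1)/\lambda^2$. Let $\mu = \int u \beta_1^2 \in H^2(\CO_M)$.

\begin{lemma}\label{lem:clifford}
The module $R$ is free over $\bigwedge^* V$, and $\operatorname{Re}\langle \mu \rangle = \pm \frac{\nu}{2\lambda} \dim V$.
\end{lemma}
\begin{proof}
By \eqref{eq:split} an element $a \in V$ acts on $\CE$ as $X_a \ctr \at + \psi_a$, with $X_a \in H^0(T_M)$ and $\psi_a \in H^1(\CO_M)$. Hence
\[ \Theta(a\zeta) = D_a \Theta(\zeta), \qquad D_a(\gamma) = X_a \ctr \gamma + \psi_a \wedge \gamma. \]
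As $M$ has trivial canonical bundle, it is not uniruled, so $\Aut^0(M)$ is an abelian variety. On invariant forms, contraction with the fields $X_a$ and $\bar X_b$ defines anticommuting derivations of $H^*(M,\BC)$. Therefore $D_a \bar D_b + \bar D_b D_a$ is the scalar
\[ \mathsf{H}(a,b) = X_a \ctr \bar\psi_b + \bar X_b \ctr \psi_a, \]
and $\mathsf{H}$ is a Hermitian form. We evaluate on $\Theta(1)$. We have $\bar D_b \Theta(1) = \overline{\Theta(\lambda b \eta)} = 0$ and $\bar D_b \Theta(a) = \overline{\Theta(b \bar a)}$, which gives
\[ \lambda\, \mathsf{H}(a,b) = \int a \bar b. \]
So $\mathsf{H}$ is non-degenerate. Thus $R \cong \Theta(R)$ is a module over the Clifford algebra $\End(\bigwedge^* V)$ of $V \oplus \bar V$, and it is free over $\bigwedge^* V$.

Choose an orthogonal basis $a_i$ of $V$ with $\mathsf{H}(a_i,a_i) = s_i \in \{\pm 1\}$. The dual basis of $R^3$ is $a^i = s_i \bar a_i/\lambda$. Since $\tr(ua) = \nu \psi_a$, we have, up to one overall sign,
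\[ \mu = \pm \sum \tr(u a_i) \tr(a^i) = \pm \frac{\nu}{\lambda} \sum s_i\, \psi_{a_i} \wedge \tr(\bar a_i). \]
The $(1,0)$-part of $\Theta(a)$ is $X_a \ctr \omega$, so $\tr(\bar a) = \bar X_a \ctr \bar\omega$. A contraction has no component of top degree. Applied to $\psi_a \exp(\omega+\bar\omega)$, this yields $\langle \psi_a \wedge (\bar X_a \ctr \bar\omega) \rangle = \bar X_a \ctr \psi_a$. The real part of this number is $\mathsf{H}(a,a)/2$, and the formula follows.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:HH}}
Let $\Pi$ be contraction with the bivector inverse to $\omega$, normalized by $\Pi \omega = n$. Linear algebra gives $\langle \gamma \rangle = \langle \Pi^k \gamma / k! \rangle$ for $\gamma \in H^*(\Omega^{2k}_M)$. By the definition of $\omega$ we have $\Pi(\at \otimes \at) = -\sum y_j \otimes y^j$. Likewise $\frac12 \Pi^2 (\at^{\otimes 4})$ is the sum of the three ways to insert two copies of $\sum y_j \otimes y^j$ into four tensor factors.

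From $\tr(\zeta) = \int \zeta\beta$ we compute
\[ \tr(\beta^2) = 3\nu h + 3\mu, \qquad \tr(\beta z) = \tfrac32 h + \mu/\nu, \qquad \tr(\eta\epsilon) = (1+1/\nu) h^2. \]
The $(2,4)$-part of $\lambda\Theta(\eta)$ therefore has the value
\begin{equation}\label{eq:right}
\frac{\lambda}{2} \langle \tr(\eta \cdot \at^2) \rangle = -\frac{\lambda}{2} \langle \tr(\eta\epsilon) \rangle = \frac{n(\nu+1)}{4\lambda}.
\end{equation}
The $(4,2)$-part of $\Theta(1)$ is $\tr(\at^4)/24$. In $\frac12\Pi^2 \tr(\at^4)$, each of the two non-crossing pairings contributes
\[ \tr(\epsilon^2) = \tr(\beta^2) - 4\tr(\beta z). \]
For the crossing pairing note that $\sum \tr(\mathsf{c}(x_\alpha) x^\alpha) = \sum \tr(\zeta_i\zeta^i) = eh$. By \eqref{eq:casimir} and \eqref{eq:eps} it contributes
\begin{align*}
\sum \tr(y_j y_k y^j y^k) &= \sum \tr(\mathsf{c}(y_k) y^k) - 2\tr(z\epsilon) \\
&= eh - \tr(\mathsf{c}(1) z) - \tr(\mathsf{c}(z)) - 2\tr(z\epsilon) = eh - 4\tr(\beta z).
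\end{align*}
Adding up and using $\nu - 2 = -2n$ we find
\begin{equation}\label{eq:left}
\frac{1}{24}\langle \tr(\at^4) \rangle = \frac{n}{24} \left( \frac{6\nu - 18 + e}{\lambda} - \frac{12}{\nu} \langle \mu \rangle \right).
\end{equation}
By Lemma~\ref{lem:families}(a) the numbers \eqref{eq:right} and \eqref{eq:left} are conjugate. Hence $e - 24 = 12\lambda \langle \mu \rangle/\nu$, and Lemma~\ref{lem:clifford} gives
\[ e = 24 \pm 6 \dim V. \]
If $V=0$, then $\dim R^2=22$. If $V \neq 0$, then $e=0$ because $R$ is free over $\bigwedge^* V$. So $\dim V=4$, and $R = \bigwedge^* V$ for degree reasons. \qed

\subsection{The Mukai lattice}\label{subsec:mukai}
Let $H(\CC) \subset \HH_{\mathrm{ev}}(\CC)$ be the $\BQ$-span of the classes $\int_Y \gamma\, \ch(\CF)$, where $\CF$ runs over all families and $\gamma \in H^{\mathrm{ev}}(Y,\BQ)$. It is preserved by all functors. Put $(x,y) = -\int x^* y$, where $*$ acts by $1$ on $R^2$ and by $-1$ on $R^0 \oplus R^4$. By \eqref{eq:ch} this pairing is rational on $H(\CC)$, and adjoint functors induce adjoint maps. For a twisted surface, Riemann--Roch identifies $H(\CC)$ with the rational Mukai lattice.

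\begin{prop}\label{prop:hodge}
The space $H(\CC)$ is a rational structure on $\HH_{\mathrm{ev}}(\CC)$, and the grading makes it a Hodge structure. It is an orthogonal sum
\[ H(\CC) = N(\CC)_\BQ \oplus T(\CC), \]
where $T(\CC)$ is an irreducible Hodge structure whose complexification contains $\HH_{\pm 2}(\CC)$.
\end{prop}
\begin{proof}
Pull back the universal family to a smooth projective variety $Y$ mapping onto $M$. By Lemma~\ref{lem:injective}, the image of $H_0(Y,\BQ) \oplus H_2(Y,\BQ)$ under $\ch(\CE)$ spans $\HH_{\mathrm{ev}}(\CC)$ over $\BC$. The pairing is non-degenerate and is rational on $H(\CC)$. So $H(\CC)$ is a rational structure, and it equals this image. The map respects Hodge types, hence $H(\CC)$ is a polarizable Hodge structure.

Its Hodge classes lift to $Y$, so they come from points and curves. For a smooth curve $C \to Y$ the object $R\Gamma(C,\CE|_C)$ has class $\int_C \ch(\CE)\,\mathrm{td}(C)$. This is checked by pairing with $\ch(\CF)$ and using Riemann--Roch. Thus the Hodge classes are spanned by classes of objects. The rest follows from semisimplicity and $\dim \HH_2(\CC) = 1$.
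\end{proof}

\section{Categories of K3 type}\label{sec:K3}

In this section $\CC$ is of K3 type and $\tau$ is generic. We call the class $v$ of a $\tau$-stable object a \emph{stable class}, and we put $n(v) = v^2/2+1 \geq 0$.

\begin{lemma}\label{lem:rank}
Let $\CE$ and $\CE'$ be families over $Y$ and $Y'$ as in Lemma~\ref{lem:families}\textup{(b)}, for stable classes $v$ and $v'$. If a shift of $\sHom(\CE',\CE)$ is a vector bundle of rank $r$ on $Y \times Y'$, then $r \geq n(v)+n(v')$.
\end{lemma}
\begin{proof}
The quadric $\xi^2=0$ in $R^2$ is irreducible and lies in no hyperplane. Choose $\xi$ on it with $\int \xi v \neq 0$ and $\int \xi v' \neq 0$. It acts on the bundle as a self-extension of degree two with square zero. By \eqref{eq:cardy} its trace is
\[ \theta = \pm\Big( h' \int \xi v + h \int \xi v' \Big) \in H^2(Y \times Y',\CO). \]
Hence $\theta^{n(v)+n(v')} \neq 0$.

On the other hand, the antisymmetrizer vanishes on the $(r+1)$-st tensor power of the bundle. Compose it with $\xi^{\otimes (r+1)}$ and take the trace. A permutation contributes its sign times the product over its cycles of the traces of $\xi^{l}$, where $l$ is the length of the cycle. Only the identity survives, so $\theta^{r+1}=0$.
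\end{proof}

\begin{lemma}\label{lem:smoothing}
If $v$ and $v'$ are stable classes of positive square on the same ray, then $v+v'$ is a stable class.
\end{lemma}
\begin{proof}
We have $(v,v') \geq 2$. Let $E$ be a non-split extension of two non-isomorphic stable objects of these classes and of equal phase. It is simple, so its moduli space is smooth of dimension $(v+v')^2+2$.

Direct sum maps between proper good moduli spaces have closed image. Hence the strictly semistable objects near $E$ are again non-split extensions of non-isomorphic stable objects of classes $v$ and $v'$. They depend on at most
\[ (v^2+2)+(v'^2+2)+(v,v')-1 < (v+v')^2+2 \]
parameters.
\end{proof}

\begin{prop}\label{prop:nonempty}
Every $w \in N(\CC) \setminus \{0\}$ with $w^2 \geq -2$ is the class of a $\tau$-semistable object.
\end{prop}
\begin{proof}
Write $w = v_1 + \dots + v_k$ with stable classes $v_i$ such that $\sum |Z(v_i)|$ is minimal, and subject to this such that $k$ is minimal. This is possible by the support property. We claim that two summands $v,v'$ on different rays satisfy
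\begin{equation}\label{eq:pair}
-(v,v') \geq n(v)+n(v').
\end{equation}
Take families $\CE$ and $\CE'$ for them as in Lemma~\ref{lem:families}(b). After even shifts and possibly a swap, their phases satisfy $\phi < \phi' \leq \phi+1$. Let $E$ and $E'$ be arbitrary members. By minimality, no object of class $v+v'$ has mass less than $|Z(v)|+|Z(v')|$.

Suppose $\phi' < \phi+1$. Then $\Ext^i(E',E)=0$ for $i \neq 1,2$. Consider an extension $E \to F \to E'$. The Harder--Narasimhan factors of $F$ have phases in $[\phi,\phi']$. Since its mass is at least $|Z(v)|+|Z(v')|$, only the phases $\phi$ and $\phi'$ occur. So the factor $F' \subset F$ of phase $\phi'$ has $Z(F') = Z(E')$. The kernel of $F' \to E'$ is semistable of phase $\phi'$ and embeds into $E$, hence it vanishes. Thus the extension splits, and $\Ext^1(E',E)=0$.

Suppose $\phi' = \phi+1$. The cone of a non-zero map between $E'$ and $E[1]$, in either direction, would have too small a mass. Hence $\Ext^i(E',E) = 0$ for $i \neq 2$ in this case too.

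In both cases $\sHom(\CE',\CE)[2]$ is a vector bundle of rank $-(v,v')$, and Lemma~\ref{lem:rank} gives \eqref{eq:pair}.

Now collect the summands by rays, $w = w_1 + \dots + w_l$. By Lemma~\ref{lem:smoothing} a ray of positive square carries only one summand. So $n(v)$ takes a single value $n_a$ on the summands of $w_a$, and $w_a^2 \leq 2n_a - 2$. If $l \geq 2$, then \eqref{eq:pair} yields
\[ w^2 \leq \sum_a (2n_a-2) - 2\sum_{a<b}(n_a+n_b) \leq -2l < -2. \]
Therefore $l=1$, and $w$ is the class of a direct sum of stable objects of one phase.
\end{proof}

\begin{cor}\label{cor:K3}
If $\dim T(\CC) \leq 19$, then there is an equivalence $\CC \cong D^b(S',\alpha)$ with a twisted K3 surface under which $\sigma \in \Stab^\dagger(S',\alpha)$. If $\dim T(\CC) \leq 10$, we can take $\alpha=0$.
\end{cor}
\begin{proof}
By (M) the lattice $N(\CC)$ contains a class of positive square. Proposition~\ref{prop:nonempty} and the support property give $\|v\| \leq c|Z(v)|$ for all real classes with $v^2 \geq 0$ and all $(-2)$-classes. So $\ker Z$ is negative definite and contains no $(-2)$-class.

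By Proposition~\ref{prop:hodge} the rank of $N(\CC)$ is at least $5$. Hence the lattice is indefinite, and by Meyer's theorem it contains a primitive isotropic class $w$. Proposition~\ref{prop:nonempty}, Lemma~\ref{lem:ray} and (B) prove the first claim with $S' = M_\tau(w)$.

Now $N(\CC)$ is a primitive sublattice of the unimodular Mukai lattice of $(S',\alpha)$. If its corank is at most $10$, it contains a copy of $U$ \cite[Cor.\ 1.13.5]{Nik}. For $w \in U$ the moduli space is fine.
\end{proof}

\part{Equivariant categories}

\section{Group actions}\label{sec:actions}

Let $(\CD,\sigma)$ be a noncommutative symplectic surface. An auto-equivalence is \emph{symplectic} if it acts trivially on $\HH_2(\CD)$. By Proposition~\ref{prop:hodge} it then acts trivially on $T(\CD)$. In this section a finite group $G$ acts symplectically on $\CD$ and fixes $\sigma$. We do not assume that the action is faithful. For $\CD = D^b(S)$, an action in the sense of \cite{BO} is given by Fourier--Mukai kernels and lifts to the enhancement, because $\HH^{<0}=0$ \cite[Sec.\ 3]{BP}.

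The category $\CD_G$ is smooth and proper \cite[Sec.\ 3]{BP} with Serre functor $[2]$ \cite[Sec.\ 5, 6]{BO2}. Let $p \colon \CD_G \to \CD$ be the forgetful functor and $q$ its two-sided adjoint. Then $pq = \bigoplus \rho_g$, and the identity is a summand of $qp$. The induced stability condition $\sigma_G$ has central charge $Z \circ p$, and an object $E$ is semistable exactly when $pE$ is \cite{MMS}.

\begin{prop}\label{prop:blocks}
The category $\CD_G$ is a finite orthogonal sum of noncommutative symplectic surfaces $(\CC,\sigma_G)$, which we call blocks. Each block satisfies $T(\CC) \cong T(\CD)(m)$ for some integer $m>0$. If the action is faithful, there is one block and $m = |G|$.
\end{prop}
\begin{proof}
The algebra $\HH^*(\CD_G)$ embeds centrally into $\Ext^*(q,q) = \bigoplus_g \Ext^*(\id,\rho_g)$. By Lemma~\ref{lem:nat} the latter vanishes in negative degrees, and in degree zero it is a twisted group algebra of $\{g \mid \rho_g \cong \id\}$. This algebra is semisimple. So $\HH^0(\CD_G)$ is a product of copies of $\BC$, with one factor if the action is faithful. The corresponding blocks satisfy (S1). Condition (S2) follows from $\Hom(F,E) \subset \Hom(pF,pE)$ and $m_{\sigma_G}(E) = m_\sigma(pE)$.

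Let $q_\CC$ be the component of $q$ in a block $\CC$. Then $pq_\CC$ is a non-zero summand of $\bigoplus \rho_g$, hence a sum of $m>0$ of the $\rho_g$. So $q_\CC$ is injective on $\HH_2(\CD)$, and the family $q_\CC\CF_0$ is as required in (S3). Moreover, every stable object of $\CD$ is, up to the action of $G$, a stable factor of $pF$ for some stable $F \in \CC$. Thus $\CC$ has uncountably many stable objects.

Finally, $q_\CC$ maps $T(\CD)$ isomorphically onto $T(\CC)$ by irreducibility. There we have $(q_\CC x, q_\CC y) = (x, pq_\CC y) = m(x,y)$.
\end{proof}

We need three facts on twisted Hochschild homology. First, there is a decomposition over conjugacy classes \cite[Thm.\ 16]{No},
\begin{equation}\label{eq:sectors}
\HH_*(\CD_G) = \bigoplus_{[g]} \HH_*(\CD,\rho_g)^{C(g)}.
\end{equation}
Second, $g$ acts trivially on $\HH_*(\CD,\rho_g)$ \cite{GJ}. Third, the Euler characteristic of $\HH_*(\CD,\rho_g)$ is the supertrace $\str(g)$ of $g$ on $\HH_*(\CD)$ \cite{Lu}.

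\begin{lemma}\label{lem:prime}
Let $\CD$ be of K3 type, and let $G$ be of prime order $\ell$ and act faithfully. Then $r = \dim H(\CD)^G$ equals $48/(\ell+1)$ if $\CD_G$ is of K3 type, and $24/(\ell+1)$ if $\CD_G$ is of abelian type.
\end{lemma}
\begin{proof}
We have $e(\CD_G) = r + \sum_{g \neq 1} \str(g) = r + (\ell r - 24)$. By Proposition~\ref{prop:HH} this equals $24$ or $0$, according to the type.
\end{proof}

\begin{lemma}\label{lem:involution}
A symplectic auto-equivalence $\iota$ of order two which fixes $\sigma$ and has supertrace $16$ or $-8$ defines an action of $\BZ_2$.
\end{lemma}
\begin{proof}
Choose an isomorphism $\varphi \colon \id \to \iota^2$. We must show that $\iota\varphi = \varphi\iota$. In any case $\iota$ generates an action of $\BZ_4$ \cite[Lem.\ 2.7]{BO}. The summands of \eqref{eq:sectors} for the two generators show that $\dim \HH_{\mathrm{ev}}(\CD_{\BZ_4}) \geq 32$ or $\dim \HH_{\mathrm{odd}}(\CD_{\BZ_4}) \geq 16$. By Proposition~\ref{prop:HH} there is more than one block. On the other hand, $\HH^0(\CD_{\BZ_4}) = (\BC \oplus \BC\varphi)^{\BZ_4}$ for the conjugation action \cite[Thm.\ 4.4]{Pe1}. So $\varphi$ is invariant, which is the required identity.
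\end{proof}

\section{Categories of abelian type}\label{sec:abelian}

Let $(\CC,\sigma)$ be of abelian type, so that $R = \bigwedge^* V$. Let $M$ and $u$ be as in Section~\ref{sec:HH}. We first construct an analogue of the involution $-1$ of an abelian surface.

\begin{prop}\label{prop:minus}
There is an auto-equivalence $\iota$ of $\CC$ of order two which fixes $\sigma$ and acts by $(-1)^k$ on $\HH_k(\CC)$.
\end{prop}

\subsection{Translations}
Let $\CB = \CC^{\mathrm{op}} \otimes \CC$ be the category of endofunctors of $\CC$. It is indecomposable and $4$-Calabi--Yau. By \cite[Sec.\ 3]{TV} the identity component of the stack of auto-equivalences is a $\BG_m$-gerbe $\CG$ over a connected algebraic group $\Gamma$ with Lie algebra $V$. Let $\gamma \in \mathrm{Br}(\Gamma)$ be its class.

Since $M$ is open and proper, a neighbourhood of the identity in $\Gamma$ preserves $M$. Hence all of $\Gamma$ does. The derivative of $\Gamma \to \Aut^0(M)$ is $a \mapsto X_a$, and $\omega(X_a,X_b)$ is a fixed non-zero multiple of $\int abu$. This form on $V$ is non-degenerate, because $u \in \bigwedge^2 V$ has non-zero square. So the homomorphism has finite kernel, and $\Gamma$ is an abelian fourfold.

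We write $s$ and $t$ both for points of $\Gamma$ and for the universal auto-equivalences over two copies of $\CG$. Then $st \cong ts \otimes \CP$ for a line bundle $\CP$ on $\Gamma \times \Gamma$ which is trivial on both axes. It defines a homomorphism $\kappa \colon \Gamma \to \widehat\Gamma$ to the dual abelian variety.

\begin{lemma}\label{lem:translations}
The universal family induces an equivalence $\Xi \colon D^b(\Gamma,\gamma) \to \CB$, and $\kappa$ is an isomorphism. If $\Psi \in \CB$ satisfies $s^{-1}\Psi s \cong \Psi$ as families over $\Gamma$, then $\Psi$ is a direct sum of shifts of the identity.
\end{lemma}
\begin{proof}
Fix $E \in M$, and let $c \in H^1(\Gamma) \otimes H^1(\Gamma)$ be the mixed K\"unneth component of $c_1(\sHom(sE,tE))$. The degree one part of $\Theta$, pulled back along the orbit of $E$, is a map $R^1 \oplus R^3 \to H^1(\Gamma,\BC)$. On $R^1$ it is given by the form $\int abu$, and on $R^3$ it is the conjugate map. So it is bijective, and $c$ is non-degenerate by \eqref{eq:ch}. Serre duality gives
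\[ \sHom(sE,tE)^\vee[-2] \cong \sHom(tE,sE) \cong \sHom(s^{-1}E,t^{-1}E) \otimes \CP^{\pm 1}. \]
Hence $2c = \pm \chi(E,E)\, c_1(\CP)$, and $\kappa$ is an isogeny.

For a point $t$, conjugation by the universal $s$ gives $\RHom(\id,t) \otimes \CO_\Gamma \cong \RHom(\id,t) \otimes \kappa(t)^{\pm 1}$. So the complex $\sHom(\id,t)$ on $\CG$ is supported on the finite group $\ker\kappa$. Near a point $t \neq 1$ of this group it has Tor-amplitude in $[1,3]$, by Lemma~\ref{lem:nat} and Serre duality. A non-zero perfect complex with finite support on a smooth fourfold has length at least $4$. Therefore
\begin{equation}\label{eq:orth}
\Ext^*(\id,t) = 0 \quad \text{for all } t \neq 1.
\end{equation}
Together with $R = \bigwedge^* V$ this shows that $\Xi$ is fully faithful on skyscraper sheaves. So it is an equivalence, as in Lemma~\ref{lem:ray}.

Under $\Xi$, conjugation by $s$ becomes the tensor product with $\CP^{\pm 1}$. A point $s \in \ker\kappa$ thus acts trivially on $\CC^{\mathrm{op}} \otimes \CC$. The K\"unneth formula then gives $\Ext^*(\id,s) \neq 0$, so $s=1$ by \eqref{eq:orth}. Hence $\CP$ is a Poincar\'e bundle.

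Finally let $\Psi = \Xi(K)$ be as in the statement. Then $\mathrm{pr}_1^*K \otimes \CP \cong \mathrm{pr}_1^*K$. Pushing forward along $\mathrm{pr}_1$ gives $K \otimes \CO_{\{1\}}[-4] \cong K \otimes H^*(\CO_\Gamma)$. So $K$ is a sum of shifts of the skyscraper sheaf $\CO_{\{1\}}$.
\end{proof}

\subsection{The involution}
\begin{lemma}\label{lem:Phi}
There is an auto-equivalence $\Phi$ of $\CC$ which acts by $-1$ on $V$ and whose square is a shift.
\end{lemma}
\begin{proof}
Inversion on $\CG$ shows that $[-1]^*\gamma = -\gamma$, while $[-1]$ acts trivially on the Brauer group of an abelian variety. So $2\gamma=0$, and there is a line bundle $L$ of weight $-2$ on $\CG$. The family $\CK(t) = t^2 \otimes L_t$ descends to $\Gamma$. There is a line bundle $\CN$ on $\Gamma \times \Gamma$, trivial on both axes, such that
\[ s\,\CK(t)\,s \otimes L_s \cong \CK(st) \otimes \CN. \]
Since $(st)(ts) \cong (ts)(st)$, the bundle $\CN$ is symmetric. Every symmetric homomorphism $\Gamma \to \widehat\Gamma$ comes from a line bundle, so $\CN_{s,t} = L'_{st} \otimes L_s^{\prime -1} \otimes L_t^{\prime -1}$ for some $L'$ on $\Gamma$. Replacing $L$ by $L \otimes L'$ makes $\CN$ trivial. Then the average $\Phi_0 = R\Gamma(\Gamma,\CK) \in \CB$ satisfies $s\Phi_0 s \cong \Phi_0$ for all points $s$.

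We have $\Phi_0 = \Xi([2]_*\CL)$ for a twisted line bundle $\CL$. The endomorphism algebra of the vector bundle $[2]_*\CL$ is a twisted group algebra of a subgroup of $\Gamma[2]$. So $\Phi_0$ is a direct sum of simple objects, each the image of a vector bundle. Let $\Phi$ be one of them. The divisible group $\Gamma$ acts trivially on the finite set of their isomorphism classes, so $s\Phi s \cong \Phi$ for all points $s$. Since $\Phi$ is simple, we can twist $L$ by a line bundle on $\Gamma$ to achieve
\begin{equation}\label{eq:anti}
s\Phi s \otimes L_s \cong \Phi \quad \text{as families over } \Gamma.
\end{equation}

Let $\Phi'$ be the right adjoint of $\Phi$. By \eqref{eq:anti} both $\Phi'\Phi$ and $\Phi^2$ commute with the universal $s$. Lemma~\ref{lem:translations} gives $\Phi'\Phi = J \otimes \id$ for a graded vector space $J$. Now $J \otimes R = \Ext^*(\Phi,\Phi)$ lives in degrees $0,\dots,4$ and is one-dimensional in degree zero. So $J=\BC$, and the unit $\id \to \Phi'\Phi$ is invertible. Thus $\Phi$ is fully faithful. It is an equivalence because $\CC$ is indecomposable and Calabi--Yau. By the same lemma $\Phi^2$ is a shift. Conjugation by $\Phi$ is inversion on $\Gamma$, so it acts by $-1$ on $V$.
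\end{proof}

\begin{lemma}\label{lem:unique}
Two stability conditions on $\CC$ which satisfy \textup{(S2)} and have the same central charge differ by an even shift.
\end{lemma}
\begin{proof}
Put $d(F) = \dim\Ext^1(F,F)$. If $v(F) \neq 0$, the form $\tr(ab) = \int ab\,v(F)$ on $V$ is non-zero, so $d(F)>0$. Hence every simple object has $v^2 \geq 0$.

Mukai's lemma states that $d(A)+d(B) \leq d(F)$ for a triangle $A \to F \to B$ with $\Hom(A,B)=0$ \cite[Lem.\ 2.5]{BB}. Apply it to the Harder--Narasimhan filtration of $F$. Refine each factor by repeatedly splitting off the largest subobject all of whose stable factors are isomorphic to a given stable subobject. A piece made of $k$ copies of a stable object $F_1$ has $d \geq k^2 v(F_1)^2+2 \geq d(F_1)$. A simple object which is not stable has at least two pieces. We conclude:
\begin{enumerate}
\item[($*$)] If $F$ is simple and not stable, then all its stable factors have smaller $d$.
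\end{enumerate}

Let $E$ be a simple object with $d(E)$ minimal. By ($*$) all $tE$ with $t \in \Gamma$ are stable for both stability conditions. By openness their phases do not depend on $t$. After an even shift they have the same phase $\phi_0$ for both.

Let $F$ be stable for both, and not a shift of any $tE$. We have $\RHom(tE,F) = \RHom_\CB(t,K)$ for the non-zero functor $K = \RHom(-,E)^\vee \otimes F$. By Lemma~\ref{lem:translations} there are $t$ and $i$ with $\Ext^i(tE,F) \neq 0$. By Serre duality both phases of $F$ then lie in the open interval $(\phi_0-i,\phi_0-i+2)$. They are congruent modulo $2$, so they agree.

It remains to show that an object $F$ which is stable for one condition is stable for the other. We use induction on $d(F)$. If the claim fails for $F$, then by ($*$) and induction its stable factors for the second condition are stable for the first, with the same phases. This contradicts the stability of $F$.
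\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:minus}]
The equivalence $\Phi$ acts by $(-1)^k$ on $R^k$. Hence it acts by $c(-1)^k$ on $\HH_k(\CC)$ for a constant $c$. It preserves the lattice $N(\CC)$, so $c = \pm 1$. By Lemma~\ref{lem:unique} a shift $\iota$ of $\Phi$ has $c=1$ and fixes $\sigma$. Then $\iota^2$ is a shift which fixes $\sigma$, so $\iota^2 \cong \id$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:kummer}}
\emph{Step 1: The K3 surface.} The involution $\iota$ has supertrace $16$, so it defines an action of $\BZ_2$ by Lemma~\ref{lem:involution}. By \eqref{eq:sectors} we have $e(\CC_{\BZ_2}) = 8+16$, so $\CC_{\BZ_2}$ is of K3 type. Its transcendental lattice has dimension at most $8$. Corollary~\ref{cor:K3} gives $\CC_{\BZ_2} \cong D^b(X)$ for a K3 surface $X$, with $\sigma' := \sigma_{\BZ_2} \in \Stab^\dagger(X)$.

The dual group acts on $D^b(X)$ by an involution $Q$. It fixes $\sigma'$, and it is symplectic because $Qq \cong q$. By Elagin's duality \cite[Thm.\ 1.3]{El} we have $\CC \cong D^b(X)_{\BZ_2}$. As $\CC$ is indecomposable, $Q \not\cong \id$. By Lemma~\ref{lem:prime} the invariant part $H^Q$ of the rational Mukai lattice of $X$ has dimension $8$. Over $\BR$ it contains the period plane and the plane of the central charge, so its signature is $(4,4)$. Since $T(X) \subset H^Q$, the Picard rank of $X$ is at least $16$.

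\smallskip
\emph{Step 2: Extending stability conditions.} Choose a smooth projective family $\CX \to B$ with $\CX_0 = X$ to which all line bundles on $X$ extend, and whose period map to the period domain of $T(X)$ is a local isomorphism. Then $N = N(X)$ embeds into every $N(\CX_t)$. We freely replace $B$ by connected \'etale neighbourhoods of $0$.

Let $\tau \in \Stab^\dagger(X)$ be a tilt stability condition of large volume. It extends to a stability condition over $B$ \cite[Sec.\ 25]{BLMNPS}. Choose a path from $\tau$ to $\sigma'$, and continue backwards along its image under $Q$ to $\tau' = Q\tau$. Let $Z_s \in N_\BC$ be the central charges along this compact path. We claim that the whole path extends over a neighbourhood of $0$.

For $v \in N(\CX_t)$ let $\tilde v \in N^\vee$ be the orthogonal projection. If $v^2 \geq -2$, then $\tilde v^2 \geq -2$ by the Hodge index theorem. Since each $\ker Z_s$ is negative definite, this gives $\|\tilde v\| \leq c(|Z_s(v)|+1)$ uniformly in $s$ and $t$. In particular only finitely many such $\tilde v$ satisfy $|Z_s(v)| \leq 1$ for some $s$. So the points $t$ for which $N(\CX_t)$ has a $(-2)$-class in some $\ker Z_s$ form a finite union of Noether--Lefschetz loci. This closed set misses $0$, and we remove it. Then $\|\tilde v\| \leq c'|Z_s(v)|$ for all $s$, all $t$ and all $v \in N(\CX_t)$ with $v^2 \geq -2$. This is a uniform support property along the path. The claim follows from the deformation theorem for stability conditions over a base \cite[Thm.\ 22.2]{BLMNPS}. We obtain $\tau_t, \sigma'_t, \tau'_t \in \Stab^\dagger(\CX_t)$.

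\smallskip
\emph{Step 3: Extending the action.} Let $w$ be the class of a point. Near $0$ the relative moduli space $\CX'$ of $\tau'_t$-semistable objects of class $Qw$ is a smooth proper family of K3 surfaces, by \cite[Thm.\ 21.24]{BLMNPS} and \cite[Thm.\ 1.4]{Pe2}. It is fine, and its universal family gives an equivalence with $\CX$ over $B$. The map $x \mapsto Q(\CO_x)$ identifies $X$ with $\CX'_0$.

As $Q$ is trivial on $N^\perp$, its parallel transport is a Hodge isometry on every fiber. It identifies $H^2(\CX_t) = w^\perp/w$ with $H^2(\CX'_t) = (Qw)^\perp/Qw$. By the local Torelli theorem, the isomorphism $X \cong \CX'_0$ extends to $\CX \cong \CX'$ near $0$. After twisting the universal family by a line bundle we obtain a relative Fourier--Mukai equivalence $\CQ$ of $\CX$ with $\CQ_0 = Q$.

The stability conditions $\CQ_t\tau_t$ and $\tau'_t$ have the same central charge, and the objects $\CQ_t(\CO_x)$ are stable of the same phase for both. So they agree by (B). By uniqueness of path lifting, $\CQ_t$ fixes $\sigma'_t$.

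Since $\HH^1(X)=0$, the identity functor is rigid. Near $0$ there is therefore an isomorphism $\varphi \colon \id \to \CQ^2$. The unit by which $\CQ\varphi$ and $\varphi\CQ$ differ has square one, and it equals one at $0$. Hence $\CQ$ defines an action of $\BZ_2$ over $B$, which satisfies (i)--(iii) on each fiber.

\smallskip
\emph{Step 4: Special fibers.} By Lemma~\ref{lem:prime} each $\CC_t = D^b(\CX_t)_{\BZ_2}$ is of abelian type. The functor $q$ gives isometries
\begin{equation}\label{eq:HQ}
H^Q(2) \cong H(\CC_t), \qquad N(\CX_t)^{\CQ_t}_\BQ(2) \cong N(\CC_t)_\BQ.
\end{equation}
Suppose that $N(\CC_t)$ is isotropic. Then there is a primitive invariant isotropic class $v \in N(\CX_t)$. By \eqref{eq:HQ}, a very general invariant perturbation of $\sigma'_t$ induces a generic stability condition on $\CC_t$. For every stability condition in $\Stab^\dagger(\CX_t)$ there is a semistable object $F$ of class $v$, by \cite[Thm.\ 6.8]{BM1} and closedness of semistability. Then $qF$ is semistable and has isotropic class. By Lemma~\ref{lem:ray} the category $\CC_t$ is the derived category of a twisted abelian surface. The induced stability condition is distinguished by \eqref{eq:HQ} and (B).

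For the dense set of $t$ where $\CX_t$ has Picard rank $20$, the lattice $N(\CC_t)$ has signature $(2,4)$. It is isotropic by Meyer's theorem, and this finishes the proof. \qed

\begin{cor}\label{cor:abelian}
We have $H(\CC) \cong U^4_\BQ$. The category $\CC$ is the derived category of a twisted abelian surface if and only if $T(\CC)$ embeds isometrically into $U^3_\BQ$. In this case the surface and the equivalence can be chosen such that $\sigma$ is distinguished.
\end{cor}
\begin{proof}
The first claim follows from \eqref{eq:HQ}, applied to $t=0$ and to a special fiber. By Witt's theorem, $N(\CC)$ is then isotropic if and only if $T(\CC)$ embeds into $U^3_\BQ$. This condition is necessary, as the class of a point is isotropic. It is sufficient by Step 4 for $t=0$, where $\sigma'$ induces $\sigma$ with its central charge doubled.
\end{proof}

\section{Proof of results}\label{sec:proofs}

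\subsection{Proof of Theorems~\ref{thm:main} and \ref{thm:closed}}
Theorem~\ref{thm:main} is clear for $G=1$. By Example~\ref{ex:geometric} it therefore suffices to prove Theorem~\ref{thm:closed}. By Proposition~\ref{prop:blocks} the category $\CC = \CD_G$ is a noncommutative symplectic surface with $T(\CC) \cong T(\CD)(|G|)$. By Proposition~\ref{prop:HH} it is of K3 type or of abelian type.

We claim that $\dim T(\CD) \leq 16$. This is clear if $\CD$ is of abelian type. Otherwise it follows from Lemma~\ref{lem:prime} for a subgroup of prime order, since $T(\CD)$ is invariant. So if $\CC$ is of K3 type, Corollary~\ref{cor:K3} gives (a).

If $\CC$ is of abelian type, then (b) follows from Theorem~\ref{thm:kummer} and Corollary~\ref{cor:abelian}, because $U^3_\BQ$ is isometric to all its rescalings. \qed

\smallskip
We also justify the remark following Theorem~\ref{thm:main}. For an abelian surface we have $T(S) \subset H^2(S,\BQ) = U^3_\BQ$. In case (b) the space $T(S)$ has signature $(2,k)$ and embeds into $U^4_\BQ$, so its dimension is at most $6$. Every non-degenerate form of dimension at most $3$ embeds into $U^3_\BQ$. This leaves K3 surfaces of Picard rank $16$, $17$ and $18$.

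\subsection{Proof of Theorem~\ref{thm:fixed}}
We may assume that $G$ acts faithfully and that $n \geq 2$. Fixed loci vary smoothly under deformations of the pair $(W,G)$. These deformations are parametrized by an open subset of the period domain of $H^2(W,\BZ)^G$. So we may assume that the transcendental lattice of $W$ has rank $2$.

Then the algebraic part of the Markman--Mukai lattice of $W$ contains $U$ \cite[Cor.\ 1.13.5]{Nik}. Hence $W$ is birational to a moduli space of stable sheaves on a K3 surface $S$ of Picard rank $20$ \cite[Prop.\ 4]{Add}. By \cite[Thm.\ 1.2]{BM2} it is isomorphic to a moduli space $M_\sigma(v)$ of stable objects, with $v$ primitive.

By \cite[Prop.\ 1.4]{BO} we can choose $\sigma$ such that the action on $W$ is induced by an action of a finite group $G'$ on $D^b(S)$ satisfying (i) and (ii). Replace $G'$ by a Schur cover. By \cite[Thm.\ 1.2]{BO} every component $F$ of $W^G$ then has a finite \'etale cover $F'$ which is a component of some $M_{\sigma_{G'}}(v')$ with $p(v')=v$. The class $v'$ is primitive, and all semistable objects of this class are stable.

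The objects of $F'$ lie in one block $\CC$ of $D^b(S)_{G'}$, and $\dim T(\CC) = 2$ by Proposition~\ref{prop:blocks}. By Corollaries~\ref{cor:K3} and \ref{cor:abelian} the block is a twisted K3 or abelian surface with a distinguished stability condition. In the abelian case $F'$ is deformation equivalent to $A$ or to $A \times \Hilb^m(A)$ \cite{Y1,Y2,MYY}. In the K3 case $F'$ is a point or of K3$^{[m]}$-type \cite{BM1,Y2}. Since $F$ is holomorphic symplectic, we then have $\chi(\CO_F) = \chi(\CO_{F'}) \neq 0$, and so $F' = F$. \qed

\section{Examples}\label{sec:examples}

\subsection{Groups of prime order}\label{subsec:prime}
Let $\CD$ be of K3 type, with a faithful symplectic action of $\BZ_\ell$ fixing $\sigma$, where $\ell$ is prime. By Lemma~\ref{lem:prime} and Corollary~\ref{cor:K3}, $\CD$ is itself a twisted K3 surface. The rank $r$ of the invariant lattice is at least $4$, and it determines the type of the equivariant category:
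\[
\begin{array}{l|l}
\text{type of } \CD_{\BZ_\ell} & (\ell,r) \\ \hline
\text{K3} & (2,16),\ (3,12),\ (5,8),\ (7,6),\ (11,4) \\
\text{abelian} & (2,8),\ (3,6),\ (5,4)
\end{array}
\]
The equivariant categories for order $11$ were left open in \cite[Sec.\ 7.6]{BO}. Here $T(S)$ has dimension $2$. By Corollary~\ref{cor:K3} we get $D^b(S)_{\BZ_{11}} \cong D^b(S')$ for an untwisted K3 surface $S'$ of Picard rank $20$ with $T(S') \cong T(S)(11)$.

\subsection{An equivariant category which is not a surface}\label{subsec:exception}
We give a lattice version of the construction of Bayer, Perry, Pertusi and Zhao. Let $Q$ be the involution of the integral Mukai lattice $\Lambda$ obtained from Theorem~\ref{thm:kummer} for any abelian surface. Its invariant lattice has signature $(4,4)$. Its coinvariant lattice contains no $(-2)$-class, because $Q$ fixes a distinguished stability condition.

Choose a rational positive definite plane $P \subset \Lambda^Q_\BQ$ and a very general period in $P^\perp \cap \Lambda^Q_\BC$. The algebraic part of the resulting Hodge structure has rank $18$ and contains $U$. So this is the Mukai Hodge structure of a K3 surface $S$ of Picard rank $16$. No algebraic $(-2)$-class is orthogonal to $P$. Hence $P$ is spanned by the real and imaginary parts of the central charge of some $\sigma \in \Stab^\dagger(S)$.

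By \cite[Prop.\ 1.4]{Huy} the isometry $Q$ lifts to a symplectic involution of $D^b(S)$ fixing $\sigma$. Its trace is $-8$, so it defines an action of $\BZ_2$ by Lemma~\ref{lem:involution}. The equivariant category is of abelian type by Lemma~\ref{lem:prime}. Since $T(S)$ has signature $(2,4)$, it does not embed into $U^3_\BQ$. Thus $D^b(S)_{\BZ_2}$ is not a twisted surface, and the deformations in Theorem~\ref{thm:main} cannot be omitted.

\begin{thebibliography}{99}

\bibitem{Add} N.~Addington, \emph{On two rationality conjectures for cubic fourfolds}, Math. Res. Lett. 23 (2016).

\bibitem{BB} A.~Bayer, T.~Bridgeland, \emph{Derived automorphism groups of K3 surfaces of Picard rank 1}, Duke Math. J. 166 (2017).

\bibitem{BLMNPS} A.~Bayer, M.~Lahoz, E.~Macr\`i, H.~Nuer, A.~Perry, P.~Stellari, \emph{Stability conditions in families}, Publ. Math. IH\'ES 133 (2021).

\bibitem{BM1} A.~Bayer, E.~Macr\`i, \emph{Projectivity and birational geometry of Bridgeland moduli spaces}, J. Amer. Math. Soc. 27 (2014).

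\bibitem{BM2} A.~Bayer, E.~Macr\`i, \emph{MMP for moduli of sheaves on K3s via wall-crossing: nef and movable cones, Lagrangian fibrations}, Invent. Math. 198 (2014).

\bibitem{BP} A.~Bayer, A.~Perry, \emph{Kuznetsov's Fano threefold conjecture via K3 categories and enhanced group actions}, J. Reine Angew. Math. 800 (2023).

\bibitem{BO} T.~Beckmann, G.~Oberdieck, \emph{Equivariant categories of symplectic surfaces and fixed loci of Bridgeland moduli spaces}, arXiv:2006.13899.

\bibitem{BO2} T.~Beckmann, G.~Oberdieck, \emph{On equivariant derived categories}, arXiv:2006.13626.

\bibitem{BES} D.~Bejleri, E.~Elmanto, M.~Satriano, \emph{Proper splittings and projectivity for good moduli spaces}, arXiv:2408.11057.

\bibitem{BS} S.~Bloch, V.~Srinivas, \emph{Remarks on correspondences and algebraic cycles}, Amer. J. Math. 105 (1983).

\bibitem{BMS} A.~Bottini, E.~Macr\`i, P.~Stellari, \emph{Hyper-K\"ahler varieties: Lagrangian fibrations, atomic sheaves, and categories}, arXiv:2603.23033.

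\bibitem{Br} T.~Bridgeland, \emph{Stability conditions on K3 surfaces}, Duke Math. J. 141 (2008).

\bibitem{BKR} T.~Bridgeland, A.~King, M.~Reid, \emph{The McKay correspondence as an equivalence of derived categories}, J. Amer. Math. Soc. 14 (2001).

\bibitem{CW} A.~C\u{a}ld\u{a}raru, S.~Willerton, \emph{The Mukai pairing, I: a categorical approach}, New York J. Math. 16 (2010).

\bibitem{El} A.~Elagin, \emph{On equivariant triangulated categories}, arXiv:1403.7027.

\bibitem{GJ} E.~Getzler, J.~D.~S.~Jones, \emph{The cyclic homology of crossed product algebras}, J. Reine Angew. Math. 445 (1993).

\bibitem{HLR} D.~Halpern-Leistner, A.-A.~Robotis, \emph{The space of augmented stability conditions}, arXiv:2501.00710.

\bibitem{Huy} D.~Huybrechts, \emph{On derived categories of K3 surfaces, symplectic automorphisms and the Conway group}, arXiv:1309.6528.

\bibitem{HMS} D.~Huybrechts, E.~Macr\`i, P.~Stellari, \emph{Stability conditions for generic K3 categories}, Compos. Math. 144 (2008).

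\bibitem{KMO} L.~Kamenova, G.~Mongardi, A.~Oblomkov, \emph{Fixed loci of symplectic automorphisms of $K3^{[n]}$ and $n$-Kummer type manifolds}, arXiv:2308.14692.

\bibitem{Kap} M.~Kapranov, \emph{Rozansky--Witten invariants via Atiyah classes}, Compos. Math. 115 (1999).

\bibitem{LLL} C.~Li, Zh.~Liu, Zi.~Liu, E.~Macr\`i, A.~Perry, P.~Stellari, X.~Zhao, \emph{Stability conditions and moduli spaces on projective families}, arXiv:2607.28411.

\bibitem{Li} Z.~Li, \emph{Stability conditions on twisted derived categories I: existence and full numerical support}, arXiv:2611.16953.

\bibitem{LW} A.~Libgober, J.~Wood, \emph{Uniqueness of the complex structure on K\"ahler manifolds of certain homotopy types}, J. Differential Geom. 32 (1990).

\bibitem{Lu} V.~Lunts, \emph{Lefschetz fixed point theorems for Fourier--Mukai functors and DG algebras}, J. Algebra 356 (2012).

\bibitem{MMS} E.~Macr\`i, S.~Mehrotra, P.~Stellari, \emph{Inducing stability conditions}, J. Algebraic Geom. 18 (2009).

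\bibitem{Mar} E.~Markman, \emph{Generators of the cohomology ring of moduli spaces of sheaves on symplectic surfaces}, J. Reine Angew. Math. 544 (2002).

\bibitem{MYY} H.~Minamide, S.~Yanagida, K.~Yoshioka, \emph{The wall-crossing behavior for Bridgeland's stability conditions on abelian and K3 surfaces}, J. Reine Angew. Math. 735 (2018).

\bibitem{Nik} V.~Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Math. USSR Izv. 14 (1980).

\bibitem{No} V.~Nordstr\"om, \emph{Finite group actions on dg categories and Hochschild homology}, arXiv:2406.13866.

\bibitem{Pe1} A.~Perry, \emph{Hochschild cohomology and group actions}, arXiv:1807.09268.

\bibitem{Pe2} A.~Perry, \emph{The integral Hodge conjecture for two-dimensional Calabi--Yau categories}, Compos. Math. 158 (2022).

\bibitem{PVo} D.~Persson, R.~Volpato, \emph{Dualities in CHL-models}, J. Phys. A 51 (2018).

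\bibitem{Pert} L.~Pertusi, \emph{Noncommutative varieties and stability conditions: an overview}, arXiv:2602.24016.

\bibitem{Po} A.~Polishchuk, \emph{Symplectic biextensions and a generalization of the Fourier--Mukai transform}, Math. Res. Lett. 3 (1996).

\bibitem{PV} A.~Polishchuk, A.~Vaintrob, \emph{Chern characters and Hirzebruch--Riemann--Roch formula for matrix factorizations}, Duke Math. J. 161 (2012).

\bibitem{Sh} D.~Shklyarov, \emph{Hirzebruch--Riemann--Roch-type formula for DG algebras}, Proc. Lond. Math. Soc. 106 (2013).

\bibitem{TV} B.~To\"en, M.~Vaqui\'e, \emph{Moduli of objects in dg-categories}, Ann. Sci. \'Ec. Norm. Sup\'er. 40 (2007).

\bibitem{Y1} K.~Yoshioka, \emph{Moduli spaces of stable sheaves on abelian surfaces}, Math. Ann. 321 (2001).

\bibitem{Y2} K.~Yoshioka, \emph{Moduli spaces of twisted sheaves on a projective variety}, Adv. Stud. Pure Math. 45 (2006).

\end{thebibliography}

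\end{document}
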